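\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof for Crossing-Free Hamiltonian Paths\\ in Strongly c-Monotone and Cylindrical Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aichholzer, Orthaber, and Vogtenhuber conjectured that any two vertices of a simple drawing of a complete graph are joined by a crossing-free Hamiltonian path, and they proved this for strongly c-monotone drawings and for cylindrical drawings. We give a short, self-contained proof of their result. In both classes, the drawing either splits at a single vertex into two smaller instances or has a structure from which the path can be read off. Crossing-free Hamiltonian cycles come with the same argument.
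\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{simple drawing} of a graph represents the vertices by distinct points of the plane and the edges by Jordan arcs that pass through no further vertex. Two edges may share only one point, either a common end-vertex or a proper crossing. A sub-drawing is \emph{crossing-free} if no two of its own edges cross. The following two conjectures ask for spanning crossing-free sub-drawings of the complete graph $K_n$.

\begin{conjecture}[Rafla~\cite{rafla}]\label{conj:cycle}
For $n\geq 3$, each simple drawing of $K_n$ has a crossing-free Hamiltonian cycle.
\end{conjecture}

\begin{conjecture}[Aichholzer, Orthaber, and Vogtenhuber~\cite{aov}]\label{conj:path}
For $n\geq 2$, any two vertices of a simple drawing of $K_n$ are the ends of a crossing-free Hamiltonian path.
\end{conjecture}

\paragraph{Related work.}
To our knowledge, both conjectures are open. Every simple drawing of $K_n$ is known to contain a crossing-free matching of size $\Omega(\sqrt n)$~\cite{twisted} and a crossing-free path of length $\Omega(\log n/\log\log n)$~\cite{twisted,sz}. Aichholzer, Orthaber, and Vogtenhuber~\cite{aov} showed that Conjecture~\ref{conj:path} implies Conjecture~\ref{conj:cycle}, and they confirmed both for strongly c-monotone and for cylindrical drawings; see Section~\ref{sec:classes} for definitions.

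Their proof begins with an induction for $x$-monotone drawings, which is then transferred to strongly c-monotone drawings. For cylindrical drawings they analyze which vertices an edge can enclose, deduce that each circle has at most one crossed rim edge, and route the path around these edges in several cases. Drawings with an empty circle are passed on, via $2$-page-book drawings, to the $x$-monotone result. Cycles in strongly c-monotone drawings are obtained by duplicating a vertex.

Later, both conjectures were proved for generalized convex drawings by Bergold, Felsner, M.~Reddy, Orthaber, and Scheucher~\cite{convex}, and for the larger class of separable drawings by Aichholzer, Orthaber, and Vogtenhuber~\cite{separable}. A drawing is \emph{separable} if every edge lies on a simple closed curve that passes through no further vertex and meets each other edge at most once. These results do not cover the one in~\cite{aov}. For instance, the twisted drawing of $K_5$ can be drawn $x$-monotone~\cite[Section~2]{aov}. It is not separable, since one of its edges crosses all three edges of a triangle.

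\paragraph{Our contribution.}
We give a simpler proof of the main result of~\cite{aov}, that is, of Theorems~3.13 and~3.15 and Corollaries~3.14 and~3.16 in its arXiv version.

\begin{theorem}[\cite{aov}]\label{thm:main}
Conjectures~\ref{conj:cycle} and~\ref{conj:path} hold for all strongly c-monotone drawings and for all cylindrical drawings of $K_n$.
\end{theorem}

To join $s$ and $t$, we try to split the drawing at a third vertex into two parts that do not cross each other. The point is that such a split almost always exists. In a strongly c-monotone drawing, every vertex in the angular range of the edge $st$ gives one. In a cylindrical drawing, every rim edge from $s$ or $t$ to a third vertex gives one, whether or not it is crossed. The few remaining positions of $s$ and $t$ are easy. We need no separate result on $x$-monotone or book drawings, no bound on the number of crossed rim edges, and no vertex duplication.

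Several ingredients are known. Gluing two inductively obtained paths at one vertex is the method of~\cite{convex,separable}. Our closable edges are a special case of the separator edges of~\cite{separable}, and we use them in the same way. From~\cite{aov} we take the elementary facts on wedges, the case distinction on whether one wedge contains all vertices, the cut along the corresponding edge, and the choice of two non-crossing edges in a $K_4$. Everything we use is proved below.

\paragraph{Outline.}
Section~\ref{sec:classes} defines the two classes. Section~\ref{sec:splits} introduces splits, and Section~\ref{sec:proofs} proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} discusses the limits of the argument.

\section{The two classes of simple drawings}\label{sec:classes}

Throughout, $\D$ is a simple drawing of $K_n$ with vertex set $V$, and $\D[A]$ is the sub-drawing induced by $A\subseteq V$. We write $uv$ for the edge between $u$ and $v$. Both of the following classes are closed under taking induced sub-drawings.

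\paragraph{Strongly c-monotone drawings.}
The drawing $\D$ is \emph{c-monotone} if there is a point $O$ off the drawing such that each ray from $O$ contains at most one vertex and at most one point of each edge. The rays that meet an edge $e$ form its \emph{wedge} $\Lambda_e$. This is one of the two closed wedges bounded by the rays through the end-vertices of $e$. The drawing is \emph{strongly c-monotone} if, in addition, no two wedges of edges together cover the plane~\cite{aov}.

\begin{observation}\label{obs:wedges}
Let $e$ and $f$ be edges of a strongly c-monotone drawing.
\begin{enumerate}
\item[(a)] If $\Lambda_e$ contains both end-vertices of $f$, then $\Lambda_f\subseteq\Lambda_e$.
\item[(b)] If $\Lambda_e$ and $\Lambda_f$ have disjoint interiors, then $e$ and $f$ do not cross.
\end{enumerate}
\end{observation}

\begin{proof}
In (a), one of the two candidates for $\Lambda_f$ lies in $\Lambda_e$, and the other would cover the plane together with $\Lambda_e$. Part (b) holds because an edge meets the boundary of its wedge only in its end-vertices.
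\end{proof}

\paragraph{Cylindrical drawings.}
The drawing $\D$ is \emph{cylindrical} if its vertices lie on two concentric circles and the edges meet these circles only in their end-vertices~\cite{shellable}. One of the circles may be empty, and an edge between two vertices of one circle may run on either side of it. A \emph{rim edge} is an edge whose end-vertices are consecutive on one of the circles.

\section{Crossing-free Hamiltonian paths from splits}\label{sec:paths}

\subsection{Splits and closable edges}\label{sec:splits}

We call $A,B\subseteq V$ \emph{independent} if no edge of $\D[A]$ crosses an edge of $\D[B]$. For two vertices $s$ and $t$, an \emph{$s$-$t$-split} is an independent pair $(A,B)$ with
\[
A\cup B=V,\qquad |A\cap B|=1,\qquad s\in A\setminus B,\qquad t\in B\setminus A.
\]
If $v$ is the common vertex, we can concatenate a path from $s$ to $v$ in $\D[A]$ with a path from $v$ to $t$ in $\D[B]$. This gives our induction step.

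\begin{observation}\label{obs:split}
If $\D$ has an $s$-$t$-split and Conjecture~\ref{conj:path} holds for all proper induced sub-drawings of $\D$, then $\D$ has a crossing-free Hamiltonian path from $s$ to $t$.
\end{observation}

An edge $uv$ is \emph{closable} if there is a simple arc $\alpha$ from $u$ to $v$ that has no other point in common with $\D$. The closed curve $uv\cup\alpha$ then divides the plane into two open regions. The vertices in one region, together with $u$ and $v$, form a \emph{side} of $uv$. So the two sides cover $V$ and share exactly $u$ and $v$.

\begin{lemma}\label{lem:closable}
Let $uv$ be a closable edge with sides $A$ and $B$.
\begin{enumerate}
\item[(a)] If $uv$ is crossed, then both regions contain a vertex.
\item[(b)] The sides are independent. In particular, for $n\geq 3$, crossing-free Hamiltonian paths from $u$ to $v$ in $\D[A]$ and in $\D[B]$ together form a crossing-free Hamiltonian cycle of $\D$.
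\end{enumerate}
\end{lemma}

\begin{proof}
Every other edge meets the closed curve in at most one point. Hence an edge that crosses $uv$ has one end-vertex in each region, which shows (a). It follows that the edges of $\D[A]$ other than $uv$ do not cross the curve, so they run in the region of $A$. The same holds for $B$, which shows (b).
\end{proof}

We also need the well-known fact that a simple drawing of $K_4$ has at most one crossing, in the following form.

\begin{observation}\label{obs:k4}
Let $s,t,u,v$ be distinct vertices. If $su$ crosses $tv$, then $sv$ does not cross $tu$.
\end{observation}

\begin{proof}
Let $x$ be the crossing. The edge $sv$ and the pieces of $su$ and $tv$ from $x$ to $s$ and to $v$ form a simple closed curve. The other two pieces leave $x$ into the same region of this curve and stay there, so that region contains $t$ and $u$. The edge $tu$ can meet the curve only by crossing $sv$ once, which would put $t$ and $u$ into different regions.
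\end{proof}

\subsection{Proving the conjectures for the two classes}\label{sec:proofs}

We start with strongly c-monotone drawings. Here the two directions around $O$ provide a split.

\begin{lemma}\label{lem:vertex}
If $\D$ is strongly c-monotone and the interior of $\Lambda_{st}$ contains a vertex $v$, then $\D$ has an $s$-$t$-split.
\end{lemma}

\begin{proof}
Each edge at $v$ leaves $v$ either clockwise or counter-clockwise around $O$. By Observation~\ref{obs:wedges}(a), the edges $vs$ and $vt$ stay in $\Lambda_{st}$, so they leave in opposite directions. Among the edges at $v$, let $e$ have the largest wedge in the direction of $vs$, and let $f$ have the largest wedge in the direction of $vt$. Then $s\in\Lambda_e$, $t\in\Lambda_f$, and every vertex lies in $\Lambda_e\cup\Lambda_f$. Since these two wedges do not cover the plane, they share only the ray through $v$. By Observation~\ref{obs:wedges}, the sets $V\cap\Lambda_e$ and $V\cap\Lambda_f$ are independent, so they form an $s$-$t$-split.
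\end{proof}

\begin{theorem}\label{thm:cmon}
Any two vertices $s$ and $t$ of a strongly c-monotone drawing $\D$ of $K_n$ are joined by a crossing-free Hamiltonian path.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n\leq 3$ there are no crossings, so let $n\geq 4$. It suffices to find either an $s$-$t$-split (Observation~\ref{obs:split}) or a crossing-free Hamiltonian cycle through the edge $st$. By Lemma~\ref{lem:vertex}, we may assume that the interior of $\Lambda_{st}$ contains no vertex.

Suppose first that no edge has all vertices in its wedge. Then each edge between two vertices that are consecutive around $O$ runs in the empty wedge between them. By Observation~\ref{obs:wedges}(b), these edges form a crossing-free Hamiltonian cycle, and $st$ is one of them.

Suppose now that $\Lambda_{uv}$ contains all vertices. By Observation~\ref{obs:wedges}(a), it contains the wedges of all edges. So the drawing meets its boundary only in $u$ and $v$, and the segments from $O$ to $u$ and to $v$ close the edge $uv$. Let $A$ and $B$ be the sides. For each side, visit its vertices from $u$ to $v$ in their angular order within $\Lambda_{uv}$. Both paths are crossing-free by Observation~\ref{obs:wedges}(b), and by Lemma~\ref{lem:closable} they form a crossing-free Hamiltonian cycle. If one side contains both $s$ and $t$, then they are consecutive on its path, so the cycle contains $st$. Otherwise, say, $s\in A\setminus B$ and $t\in B\setminus A$, and $(A\setminus\{u\},B)$ is an $s$-$t$-split.
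\end{proof}

In both cases the cycle was constructed without reference to $s$ and $t$. Since a triangle is crossing-free as well, we get the following.

\begin{corollary}\label{cor:cmon}
For $n\geq 3$, each strongly c-monotone drawing of $K_n$ has a crossing-free Hamiltonian cycle.
\end{corollary}

We turn to cylindrical drawings. Here every rim edge is closable, namely by the arc of its circle that joins its end-vertices and contains no other vertex.

\begin{theorem}\label{thm:cyl}
Any two vertices $s$ and $t$ of a cylindrical drawing $\D$ of $K_n$ are joined by a crossing-free Hamiltonian path.
\end{theorem}

\begin{proof}
Again we use induction and let $n\geq 4$. Put $W=V\setminus\{s,t\}$. If $s$ shares its circle with a vertex of $W$, then there is a rim edge $sv$ with $v\in W$. Let $A$ and $B$ be its sides, where $t\in B$. Then $(A,B\setminus\{s\})$ is an $s$-$t$-split, and Observation~\ref{obs:split} applies. The same argument works for $t$. So we may assume that $W$ lies on one circle $C$, while $s$ and $t$ lie on the other circle $C'$.

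We claim that $\D[W]$ has a crossing-free Hamiltonian path $P$, with end-vertices $u$ and $v$ say, that is not crossed by any edge of $\D[\{s,t,u,v\}]$. If no rim edge on $C$ is crossed in $\D$, we simply follow the rim edges. Otherwise, let $uv$ be a crossed rim edge on $C$, closed by the arc $\alpha\subseteq C$. The sets $C\setminus\alpha$ and $C'$ are connected, avoid the curve $uv\cup\alpha$, and contain all vertices except $u$ and $v$. By Lemma~\ref{lem:closable}(a), they lie in different regions. Hence the sides of $uv$ are $W$ and $\{s,t,u,v\}$. They are independent, so the path from $u$ to $v$ in $\D[W]$ given by the induction hypothesis proves the claim.

By Observation~\ref{obs:k4}, after exchanging the names $u$ and $v$ if necessary, $su$ does not cross $tv$. Adding these two edges to $P$ gives the desired path.
\end{proof}

A cylindrical drawing with at least three vertices has a rim edge $uv$. By Theorem~\ref{thm:cyl}, each of its two sides is spanned by a crossing-free path from $u$ to $v$. So Lemma~\ref{lem:closable}(b) gives the last part of Theorem~\ref{thm:main}.

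\begin{corollary}\label{cor:cyl}
For $n\geq 3$, each cylindrical drawing of $K_n$ has a crossing-free Hamiltonian cycle.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We derived Conjectures~\ref{conj:cycle} and~\ref{conj:path} for strongly c-monotone and cylindrical drawings from one induction step, the split at a single vertex. Unlike the situation in separable drawings, not every edge has to separate the drawing. One suitable vertex or edge for the given pair $s,t$ is enough.

The argument does not extend directly to all c-monotone drawings, because the two wedges in Lemma~\ref{lem:vertex} may then overlap. On the other hand, the split along a rim edge works for any number of disjoint circles that carry the vertices and are not crossed by edges. For such drawings, the only missing case of the induction is the one in which neither $s$ nor $t$ shares its circle with a third vertex. It would be interesting to settle this case for three circles.

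\end{document}
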